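# Sliding windows: a short deterministic proof of the predicted-updates theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Srinivas showed that offline divide-and-conquer algorithms, and worst-case incremental and decremental algorithms, can be made fully dynamic when update times are predicted. The total work is linear in the $\ell_1$ prediction error. We prove the whole theorem using a sorted queue, an undo log and one rebuilding rule. The reductions are deterministic, which answers a question of Liu and Srinivas, and they lose fewer logarithmic factors.

## 1. Previous work and what is new

The theorem is due to Liu and Srinivas [LS, Theorem 2.2, formalized in Sections 3–5]. To my knowledge, theirs is the only proof of its main part, the reduction from offline divide-and-conquer algorithms. For $T$ updates, error $\eta$, ground set $U$ and linear work per subproblem, they obtain expected work $O((T+\eta)\log^4T\,\log\log(T|U|))$.

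Van den Brand, Forster, Nazari and Polak [BFNP] independently proved the incremental part. Their reduction is deterministic and also has worst-case bounds per update. It uses as a black box the Peng–Rubinstein reduction for known deletion order [PR], whose amortized version is essentially due to Chan [C]. Liu and Srinivas remark that it is unclear how to extend this approach to offline algorithms [LS, §4.1], and they ask whether their framework can be derandomized [LS, §7]. Later work treats particular divide-and-conquer algorithms under other error measures [M+, D+].

**What is new** is a short, deterministic proof of the offline reduction. A fixed recursion tree fails because a tiny error across its middle split forces a full recomputation. Liu and Srinivas therefore randomize the splits. We instead choose the tree as we go: each window on the path to the current day is replaced when about half of it has elapsed. The present is then never close to the right end of a large window, so small errors disturb only small windows.

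| Task | Tool in [LS] | Tool here |
|---|---|---|
| Keep errors local | Random tree, with depth and distortion bounds | Inequality (1) |
| Many predictions for one day | Randomized online metric matching, union–find | Sorting and Lemma 1 |
| Late updates | Rescheduling by doubling, congestion bound | None: they wait in the queue |
| Deletion predicted before insertion | Repair pass and its error analysis | None: updates are toggles |
| Earlier memory states | Persistent memory | Undo log |
| Unknown $T$ | Restarts with doubled guesses | Part of the rebuilding rule |

The same rule gives the incremental and decremental parts. No external theorem is used.

**Borrowed ideas.** Rebuilding on a binary counter goes back to [BS], and its combination with undoing appears in [C, PR]. Undoing in proportion to how early an update arrives is from [BFNP], and Section 5 is essentially an amortized form of their construction. Moving the observed update forward in the predicted sequence appears in [M+], and storing only one root-to-leaf path appears in [D+]. Lemma 1 is a variant of the known comparison between inversions and displacement [DG, R].

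## 2. The model and the theorem

A set $S\subseteq U$ starts empty. On each day $t=1,\dots,T$, one element $e_t$ is *toggled*: it is inserted if absent and deleted if present. The algorithm must then output $f(S_t)$, where $S_t$ is the new set. It does not know $T\ge2$.

A *prediction* $(e,p)$ names an element $e$ and a day $p\ge 1$. Predictions need not describe a feasible sequence. We call the updates that they are about *tracked*. There are three settings.

- **Offline.** All updates are tracked. Predictions arrive in $B=O(\log T)$ batches, each at the start of a day.
- **Incremental.** Deletions are tracked. An insertion may carry a prediction of that element's deletion. Here $B=0$.
- **Decremental.** Insertions are tracked. Predictions arrive in $B=O(\log T)$ batches. In addition, a deletion may carry a prediction of that element's reinsertion.

Predicting "never" means giving no prediction.

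**Error.** A *pairing* matches some tracked updates one-to-one with previously received predictions for the same element. Pairing the update of day $t$ with $(e,p)$ costs $|t-p|$. Each unpaired prediction or tracked update costs $T$. The error $\eta$ is the least cost of a pairing. This is the $\ell_1$ error of [LS, §2.2], except that we ignore a prediction's insert/delete label, which can only lower $\eta$.

**Divide-and-conquer algorithms** [LS, Definitions 3.1–3.2]. Consider a sequence of $N$ updates. A *partition tree* is a binary tree of intervals, called *windows*. Its root is $[1,N]$, the children of each window partition it, and its leaves are single days.

A $c$-divide-and-conquer algorithm performs a computation at each window. This computation receives the *unordered* collection of updates in the window and modifies the memory left by the parent. For every sequence and every partition tree, running the computations from the root to leaf $t$ yields $f(S_t)$. (The reduction in [LS] also needs every tree, since each has positive probability there.)

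We allow work $\Gamma\ell^c$ at a window, where $\ell$ is the length of its parent, or $\ell=N$ at the root. This is weaker than the hypothesis of [LS], which uses the window's own length. We take the constant $c$ to be at least 1, since a smaller exponent can be replaced by 1.

Let $n$ be $T$ plus the number of predictions. We use a word RAM with $\log n=O(\log(T|U|))$, and $\tilde O$ hides powers of $\log(T|U|)$. The given algorithm $A$ may be randomized. In that case it is always correct, its work bounds hold in expectation, and the input is fixed in advance.

**Theorem.** *Put $\Lambda=T\log T+\eta$. In the three settings, deterministic reductions turn $A$ into a fully dynamic algorithm with the following total work (in expectation, if $A$ is randomized).*

**(a)** *If $A$ is a $c$-divide-and-conquer algorithm, the work is $O\big(\Lambda(\Gamma T^{c-1}+\log n)\big)$.*

**(b)** *If $A$ is incremental with worst-case update time $u$, the work is $O\big(\Lambda(u+\log n)\big)$, after initializing $A$ on the empty set.*

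**(c)** *If $A$ is decremental with worst-case update time $u$, the work is $O\big(\Lambda(u+\log n)\big)$, plus at most $B+K$ initializations of $A$ on the elements named so far. Here $K$ counts the elements inserted before any prediction names them.*

*Moreover:*

**(d)** *Let $R$ be one of these bounds. Suppose we are also given a fully dynamic algorithm $F$ that does work $R_F$ on the input (put $R_F=\infty$ if none is given). Then work $\tilde O(\min\{R,R_F\})$ is achievable both in expectation and with high probability.*

These bounds imply those of [LS]. The initializations in (c) also occur in their formal statement [LS, Theorem 5.2], where $B=1$ and the first initialization is left implicit. If $A$ is deterministic, (a)–(c) hold for every input, even one chosen adaptively.

## 3. The rebuilding rule

### The queue

Keep the unused predictions in a queue sorted by predicted day, with ties broken by arrival. A tracked update of $e$ *consumes* the first prediction in the queue that names $e$. If there is none, the update is a *surprise*.

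Let $d_t$ be the number of predictions ahead of the one consumed on day $t$. Put $d_t=0$ if none is consumed.

**Lemma 1.** *There are at most $\eta/T$ surprises, and $\sum_t d_t\le5\eta$.*

*Proof.* For the analysis, replace every predicted day $p$ by $\min(p,T)$. The queue stays sorted. Take an optimal pairing, and give each unpaired item a dummy partner dated $T$. Then

$$\text{there are at most }\eta/T\text{ dummies, and }\sum_{\text{pairs}}|t-p|\le\eta. \tag{$*$}$$

We first show that the pairing made by the queue also satisfies $(*)$. Let $t$ be the first day whose update the two pairings treat differently. The same predictions are available to both on that day, so the queue consumes one, dated $p$ say. The other pairing gives day $t$ a partner dated $p'\ge p$, and it gives the consumed prediction a partner dated $t'\ge t$. Either partner may be a dummy.

Exchange these partners, discarding a pair of two dummies if one arises. This is legal, because a prediction available on day $t$ is also available later. It preserves $(*)$, because
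$$|t-p|+|t'-p'|\le|t-p'|+|t'-p|.$$
Repeating the exchange yields the queue's pairing. In particular, there are at most $\eta/T$ surprises, and at most $\eta/T$ predictions are never consumed.

Now $\sum_t d_t$ counts the pairs $(x,y)$ of predictions such that $y$ is ahead of $x$ when $x$ is consumed. At most $T\cdot\eta/T=\eta$ of these pairs have a $y$ that is never consumed.

For a prediction $z$ dated $p_z$ and consumed on day $r_z$, put $\varepsilon_z=|r_z-p_z|$. Each remaining pair has $p_y\le p_x$ and $r_x<r_y$, so
$$0<r_y-r_x\le\varepsilon_x+\varepsilon_y.$$
Charge the pair to a member $z$ with the larger error. The other member is consumed within $2\varepsilon_z$ days of $r_z$, and at most one prediction is consumed per day. So $z$ is charged at most $4\varepsilon_z$ times. By $(*)$, the charges total at most $4\eta$. ∎

### The levels

Call a day a *reset* if it has a batch or a surprise. Let $V_t$ be the set of elements named by updates or predictions up to day $t$. Put
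$$h=\lfloor\log_2t\rfloor\ \text{ in (a) and (b)},\qquad h=\lfloor\log_2|V_t|\rfloor\ \text{ in (c)}.$$

We keep one run of $A$, divided into consecutive stages called *levels* $h,h-1,\dots,0$. We log the old contents of every memory cell that $A$ overwrites. The most recent levels can then be undone at a cost proportional to that of building them.

> **Rule.** Level $i$ is *due* on day $t$ if $2^i$ divides $t$, or $2^i\le d_t$, or $t$ is a reset. Each day, update the queue, undo the due levels, and build them again from the highest to the lowest.

The due levels always have the form $0,\dots,j$, so they are the most recent ones. Also, $h$ grows only on days when all levels are due.

Put $m_i=2^{i+1}-2$. Suppose level $i$ is not due on day $t$ and was last built on day $s$. Then $(s,t]$ contains no reset and no multiple of $2^i$, and $d_t<2^i$. Hence
$$t-s<2^i\qquad\text{and}\qquad t+d_t\le s+m_i. \tag{1}$$

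**Lemma 2.** *If building level $i$ costs $O(2^iw)$, then all building and undoing costs $O(\Lambda w)$.*

*Proof.* Sum $2^i$ over all builds, according to why the level is due.

- Divisibility contributes at most $T$ for each $i\le\log_2T$.
- The condition $2^i\le d_t$ contributes at most $\sum_t2d_t\le10\eta$.
- A reset contributes less than $2^{h+1}\le2(T+\eta/T)$. In (c) this holds because each element of $V_t$ is named by an update or by a prediction left unpaired in an optimal pairing. The number of resets is at most $B+\eta/T$ and also at most $T$. So resets contribute at most $2(BT+2\eta)$. ∎

With balanced search trees, maintaining the queue and finding the $d_t$ takes $O(n\log n)$ work. This is $O(\Lambda\log n)$, since $n\le2T+\eta/T$. It remains to say what building a level means.

## 4. Offline algorithms: proof of (a)

On day $t$, our guess $\sigma^t$ for the whole input is $e_1,\dots,e_t$, followed by the elements named in the queue in order, and padded with copies of $e_1$. We read every entry as a toggle. So $\sigma^t$ is a legal update sequence, whatever the predictions are.

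**Building level $i$ on day $t$.** Run $A$ on two windows of $\sigma^t$.

- If $i=h$, run it on the root $[1,\,t+m_h]$ and then on $[t,\,t+m_h]$.
- If $i<h$, let $[s,\,s+m_{i+1}]$ be the last window of level $i+1$. Run $A$ on $[t,\,s+m_{i+1}]$ and then on $[t,\,t+m_i]$.

Skip any window equal to its predecessor.

**The windows form a root-to-leaf path.** In the second case $t-s<2^{i+1}$, either by (1) or because $s=t$. So $t+m_i\le s+m_{i+1}$. Thus each window is a prefix or a suffix of its predecessor. The last window is $[t,t]$, since level 0 is always due and $m_0=0$. Splitting the discarded pieces arbitrarily would complete this chain to a partition tree.

**Every window holds the updates that $\sigma^t$ assigns to it.** We use induction on $t$. The claim is clear for the levels built today.

Suppose level $i$ is not due and was built on day $s$. Today is not a reset, so $\sigma^t$ arises from $\sigma^{t-1}$ by moving the entry in position $t+d_t$ to position $t$. By (1), both positions lie in $[s,s+m_i]$, and hence in both windows of level $i$. Permuting entries inside a window does not change its unordered collection of insertions and deletions: each element enters the window in the same state and is toggled equally often. This proves the claim.

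The memory is therefore that of a valid run of $A$ down to leaf $t$, on a sequence that begins with $e_1,\dots,e_t$. It yields $f(S_t)$.

**Cost.** The two windows of level $i$ and their parents have length at most $4\cdot2^i$, and $2^i\le T$. So $A$ does work $O(2^i\,\Gamma T^{c-1})$. Listing the updates in the two windows takes $O(2^i\log n)$. Lemma 2 gives (a). ∎

## 5. Partially dynamic algorithms: proof of (b) and (c)

As in [LS], we view a decremental algorithm as an incremental algorithm on the absent elements.

- In (b), put $X_t=S_t$ and initialize $A$ on the empty set. To *apply* an element is to insert it.
- In (c), put $X_t=V_t\setminus S_t$ and initialize $A$ on $V_t$ whenever $V_t$ grows. This happens at most $B+K$ times, always on resets. To *apply* an element is to delete it.

In both cases, applying the elements of $X_t$ in any order leaves $A$ holding $S_t$. The tracked updates are the only ones that remove elements from $X$.

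**Building level $i$ on day $t$.** Apply every element of $X_t$ that is not yet applied, except those named by the first $m_i$ predictions in the queue.

**Correctness.** We show by induction that after day $t$ the applied elements are exactly $X_t$. Level 0 applies everything that remains. So we need only check that an element $e_t$ leaving $X$ today was not applied by a level that is not due.

Suppose it was applied by such a level $i$, built on day $s$. Since then there has been no reset, and $e_t$ has stayed in $X$, so no new prediction has named it. Today is not a surprise. The prediction consumed today was therefore in the queue on day $s$, with at least $m_i$ predictions ahead of it. At most $t-s-1$ of those have been consumed since. Thus $t+d_t>s+m_i$, contradicting (1).

**Cost.** We obtain the list of unapplied elements from the undone levels and today's input, and pass it down the levels. Level $h$ examines $|X_t|<2^{h+1}$ elements. A level $i<h$ examines at most $m_{i+1}$ elements left over by level $i+1$, together with those that joined $X$ since that level was built. By (1), there are fewer than $2^{i+1}$ of the latter. So level $i$ costs $O(2^i(u+\log n))$, and Lemma 2 gives (b) and (c). ∎

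In all three reductions, the calls to $A$ depend only on the input. For randomized $A$, the bounds therefore hold by linearity of expectation. Each day also ends with a valid state of $A$, so any queries that $A$ supports keep their worst-case cost.

## 6. Backstop and high probability: proof of (d)

We race several algorithms, as in [LS, BFNP]. Sharing time in the manner of Levin [L] avoids the need to know $T$.

Let $A_1=F$, and let $A_2,A_3,\dots$ be independent copies of our algorithm. Each has its own memory and reads the shared input at its own pace. In rounds $b=0,1,2,\dots$, give $A_j$ another $\lfloor2^b/j^2\rfloor$ steps. Whenever one of them produces the current day's answer, output it, receive the next day's input, and resume. No algorithm ever waits for input.

Round $b$ has at most $2^{b+1}$ steps. If $A_j$ alone needs $R_j$ steps, all answers are out by the end of the first round with $2^b\ge j^2R_j$. So the race takes $O(\min_j j^2R_j)$ steps.

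Taking $j=1,2$ gives the bound in expectation. By Markov's inequality, each copy exceeds twice its expected work with probability at most $1/2$. Hence, with probability at least $1-2^{-k}$, the race takes $O(\min\{R_F,k^2R\})$ steps. Taking $k=\lceil a\log_2(T|U|)\rceil$ gives failure probability at most $(T|U|)^{-a}$, for any constant $a$. ∎

This completes the proof of the theorem.

## 7. Remark: if the tree must be fixed in advance

Section 4 may change the tree because, by definition, a window's computation does not see the tree below it. Suppose instead that $A$ may inspect the whole tree, or works only on complete binary trees. Then Lemma 1 and a random shift still give the bound of [LS].

On day $2^h$, draw $v$ uniformly from $\{0,\dots,2^h-1\}$. Until day $2^{h+1}$, prefix $\sigma^t$ with $2v$ copies of $e_1$, and use the complete binary tree on the first $2^{h+2}$ entries. Keep only the path to leaf $t+2v$. Recompute all of it on day $2^h$ and on resets.

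On any other day, the window of length $2^i$ on this path can be kept unless $[t-1+2v,\ t+d_t+2v]$ crosses a boundary between aligned blocks of length $2^i$. This interval has $d_t+1$ gaps, and each is such a boundary with probability at most $4/2^i$. Summing over $i$ and $t$ with Lemma 1 gives expected work $\tilde O(\Gamma T^{c-1}(T+\eta))$. Section 6 then applies unchanged.
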